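\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.4cm,vmargin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Up}{\mathcal{U}_q^+(\g)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of M\'eriaux's description of Cauchon diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Up$ be the positive part of the quantized enveloping algebra of a complex
simple Lie algebra, over any field, with $q$ not a root of unity. M\'eriaux showed
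that, when the positive roots are listed in a Lusztig order, the Cauchon diagrams
of $\Up$ are the sets of roots which satisfy the implications coming from
admissible planes. We give a short proof, the same in all types, which uses no
explicit commutation relation between root vectors. It rests on one lemma:
deleting the derivation attached to a root acts on the weights of a normal element
by the reflection in that root. The lemma gives both directions of the theorem. It
also gives, for every reduced decomposition of $w_0$, the M\'eriaux--Cauchon
bijection between Cauchon diagrams and the Weyl group.
\end{abstract}

\section{Introduction}

Fix a complex simple Lie algebra $\g$ of rank $n$, with positive roots $\Phi^+$ and
Weyl group $W$, a field $\K$, and $q\in\K^*$ of infinite order. A reduced
decomposition of the longest element $w_0\in W$ orders $\Phi^+$ and presents $\Up$
as an iterated Ore extension, with one variable for each positive root.

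The prime spectrum of $\Up$ splits into finitely many strata under the torus action
\cite{GL}. Cauchon's theory of deleting derivations \cite{C} labels them by certain
subsets of $\Phi^+$, the Cauchon diagrams. When the order on $\Phi^+$ is one of
those introduced by Lusztig \cite{Lu}, M\'eriaux \cite{M} characterized these
subsets by local conditions, the \emph{implications coming from admissible planes}.
Our purpose is to give a simpler proof of this theorem.

The proof in \cite{M} compares three systems of root vectors, in order to import
Lusztig's explicit relations in rank two. It then follows individual variables
through the algorithm, box by box, with separate arguments in type $G_2$. Two later
works describe the Cauchon diagrams of an arbitrary reduced decomposition as
positive subexpressions. That of M\'eriaux and Cauchon \cite{MC} uses the results
of \cite{M}. That of Geiger and Yakimov \cite{GY} is independent of \cite{MC}, but
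starts from the classification of the invariant primes by Demazure modules
\cite{Y}, which rests on work of Joseph and of Gorelik \cite{Go}.

We need neither explicit relations nor a prior classification. Besides root systems
and Cauchon's general theory, we use the PBW theorem, the shape of the
Levendorskii--Soibelman relations (nothing about their coefficients), and the
finite dimension of one highest weight module. Section 2 contains the lemma on
roots that we need. In Section 3 we attach a pair of weights $(\mu,\nu)$ to certain
normal elements, and show that every nonzero graded quotient of $\Up$ has such an
element with $\mu=\rho$. In Section 4 we show that deleting a derivation reflects
$\nu$. In Section 5.1 we apply this twice, and find that a diagram is a Cauchon
diagram exactly when certain sequences of roots, called paths, stay positive. In
Sections 5.2 and 5.3 we check that, for a Lusztig order, this condition is
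equivalent to the implications.

Several ideas are borrowed. The recursion of Section 4.2 is a known form of
Cauchon's algorithm; see \cite[\S2.3]{LY} and \cite{N}. Our normal elements imitate
the quantum minors of \cite{Go,Y} (see \cite[\S2.5]{LY}), whose leading
coefficients are followed through the algorithm in \cite{GY}. The finite
dimensional adjoint orbit in Section 3.2 comes from Joseph and Letzter \cite{JL},
and Caldero \cite{Cal} used such orbits to study the normal elements of $\Up$
itself. The idea of reading a relation between roots off an obstruction to being a
Cauchon diagram, used for (c)$\Rightarrow$(a) in Theorem \ref{paths}, is to be
credited to \cite{MC}. Paths are the analogues of the wires in Postnikov's pipe
dreams \cite{Po}, and for columns without an exceptional root the combinatorics is
that of minuscule posets \cite{Pr}. What we add is that the reflection rule holds
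for formal reasons, for any such normal element; that the sign of one exponent then
gives necessity; and the uniform passage from paths to implications.

In Section 6 we deduce the theorem of \cite{MC} in a few lines. In particular there
are $|W|$ Cauchon diagrams, which in \cite{M} is checked type by type.

\section{Root systems}

\subsection{Notation}

Let $\Phi$ be the root system of $\g$, with simple roots $\alpha_1,\dots,\alpha_n$
and simple reflections $s_1,\dots,s_n$. Short roots have $(\alpha,\alpha)=2$. We
write $\beta^\vee=2\beta/(\beta,\beta)$, $s_\beta$ for the reflection in $\beta$,
$h$ for the height, and $\rho$ for half the sum of the positive roots. For
non-proportional roots $\beta,\eta$ we use the string rule \cite[\S9.4]{H}: the
roots of the form $\beta+p\eta$, $p\in\mathbb Z$, form an unbroken string
\begin{equation}\label{string}
\beta-a\eta,\ \dots,\ \beta+b\eta,\qquad\text{with } a-b=(\beta,\eta^\vee).
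\end{equation}

A reduced decomposition $w_0=s_{i_1}\cdots s_{i_N}$ lists the positive roots as
$\beta_1<\dots<\beta_N$, where $\beta_l=s_{i_1}\cdots s_{i_{l-1}}(\alpha_{i_l})$.
The orders obtained are exactly the convex ones, in which a root $\beta+\eta$ always
lies between $\beta$ and $\eta$ \cite{Pa}.

\subsection{Columns and Lusztig orders}

\begin{dfn}[\cite{Lu,M}]
The \emph{column} $C_j$ is the set of positive roots whose last nonzero coordinate
is on $\alpha_j$. Such a root is \emph{ordinary} if this coordinate is $1$, and
\emph{exceptional} if it is $2$. The numbering of the simple roots is \emph{good}
if each column consists of ordinary roots and at most one exceptional root. In that
case, set $h'=h$ on ordinary roots and $h'=h/2$ on exceptional roots. A \emph{box}
is a level set of $h'$ in a column. A \emph{Lusztig order} lists
$C_1,\dots,C_n$ in turn, each by decreasing $h'$, in any order inside each box.
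\end{dfn}

\begin{nota}
Assume that the numbering is good, and fix a column $C=C_j$. Its exceptional root,
if there is one, is denoted by $\theta$. For ordinary roots of $C$, write
$\beta\preceq\eta$ if $\eta-\beta$ is a (possibly empty) sum of simple roots. The
reflections in the roots of earlier columns do not change the coordinates on
$\alpha_j,\dots,\alpha_n$, so they permute $C$.
\end{nota}

\begin{lem}\label{roots}
Let $\beta,\eta$ be ordinary roots of $C$.
\begin{enumerate}
\item If $\beta\preceq\eta$, there is a chain of ordinary roots of $C$ from $\beta$
to $\eta$ in which each step adds some $\alpha_i$ with $i<j$.
\item If $h(\beta)\le h(\eta)$ and $(\beta,\eta)\neq0$, then $\beta\preceq\eta$ or
$\beta+\eta=\theta$.
\item If $\theta$ exists, then $(\beta,\theta^\vee)=1$, and $\beta^*:=\theta-\beta$
is an ordinary root of $C$. Moreover $(\theta,\beta^\vee)\ge1$, with equality if
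and only if $\beta-\beta^*$ is not a root.
\item If $\theta$ exists, its height is an odd number $2t+1$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $d=\eta-\beta\ne0$, then $(d,\alpha_i)>0$ for some $\alpha_i$ occurring in
$d$, and $i<j$. So $(\eta,\alpha_i)>0$ or $(\beta,\alpha_i)<0$, and one of
$\eta-\alpha_i$, $\beta+\alpha_i$ is a root. Conclude by induction on $h(d)$.

2. If $\beta\ne\eta$, one of $\eta\pm\beta$ is a root. If it is the difference, it
is positive because of its height. If it is the sum, it is exceptional.

3. For $i<j$, the root $s_i\theta$ is exceptional in $C$, so it equals $\theta$.
Thus $\theta$ is orthogonal to $\alpha_1,\dots,\alpha_{j-1}$, hence to
$2\beta-\theta$. This gives $(\beta,\theta^\vee)=1$ and $\beta^*=-s_\theta\beta$.
As $\theta+\beta$ is not a root, the last assertion follows from \eqref{string}.

4. In the root system with basis $\alpha_1,\dots,\alpha_j$, take the irreducible
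component containing $\theta$. Its highest root has coordinate at least $2$ on
$\alpha_j$, so it is $\theta$, and the component is not of type $A$. In every other
type the highest root has odd height \cite[Planches II--IX]{Bou}.
\end{proof}

By 2 and 4, the roots of a box are pairwise orthogonal, and $\theta$ is alone in
its box. When $\theta$ exists, call an ordinary root of $C$ \emph{high} if its
height is greater than $t$, and \emph{low} otherwise. The high roots come before
$\theta$ and the low roots after it. The map $\beta\mapsto\beta^*$ exchanges them
and reverses $\preceq$.

A Lusztig order is convex, so it comes from a reduced decomposition of $w_0$.
Indeed, suppose that $\beta<\eta$ and that $\beta+\eta$ is a root. If $\beta$ and
$\eta$ lie in different columns, the sum lies in the column of $\eta$ and has larger
$h'$. Otherwise the sum is $\theta$, with $\beta$ high and $\eta$ low.

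\section{The algebra $\Up$}

\textbf{From here to the end of Section 5.1, the reduced decomposition of $w_0$ is
arbitrary.}

\subsection{Standard facts}

We use the conventions of \cite{J}. The algebra $A=\Up$ is generated by
$E_1,\dots,E_n$ and is graded by the root lattice. The weight of a homogeneous
element $x$ is written $|x|$, so that $|E_i|=\alpha_i$. The root vector
$X_l=T_{i_1}\cdots T_{i_{l-1}}(E_{i_l})$ has weight $\beta_l$. For
$0\le k\le l\le N$, let $A_{k,l}$ be the subalgebra generated by
$X_{k+1},\dots,X_l$, and set $A_l=A_{0,l}$. Thus $A_{k,k}=\K$.

The ordered monomials in the $X_l$ form a basis of $A$ \cite[8.24]{J}, and
\begin{equation}\label{LS}
X_lX_k-q^{-(\beta_k,\beta_l)}X_kX_l\in A_{k,l-1}\qquad(1\le k<l\le N)
\end{equation}
by \cite{LS}, \cite[I.6.10]{BG}. Hence $A_l=A_{l-1}[X_l;\sigma_l,\delta_l]$, where
\[
\sigma_l(x)=q^{-(\beta_l,|x|)}x,\qquad \delta_l(x)=X_lx-\sigma_l(x)X_l,\qquad
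\delta_l(xy)=\sigma_l(x)\delta_l(y)+\delta_l(x)y .
\]
The map $\delta_l$ adds $\beta_l$ to weights and preserves each $A_{k,l-1}$. It is
locally nilpotent, and the theory of \cite{C} applies to this presentation
\cite[Propositions 6.1.1, 6.1.2]{C}.

We also use the fact that
\begin{equation}\label{finite}
A\Big/\sum_i AE_i^2\quad\text{has finite dimension.}
\end{equation}
Under $E_i\mapsto F_i$, this space becomes the highest weight module
$\widetilde L(\rho)$ of \cite[5.9]{J}. The usual argument applies in every
characteristic: the module is integrable, so its set of weights is $W$-stable and
bounded above, hence finite.

\subsection{Normal elements}

\begin{dfn}
Let $I$ be a graded ideal of $A_l$, and let $\mu,\nu$ be integral weights. A
\emph{$(\mu,\nu)$-element of $A_{k,l}$ modulo $I$} is a homogeneous element
$c\in A_{k,l}\setminus I$ such that
\begin{equation}\label{normal}
|c|=\mu-\nu,\qquad cx\equiv q^{(\mu+\nu,|x|)}xc \pmod I
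\end{equation}
for all homogeneous $x\in A_{k,l}$. It suffices to check this on homogeneous
generators.
\end{dfn}

\begin{lem}\label{exist}
If $I$ is a proper graded ideal of $A$, then $A$ has a $(\rho,\nu)$-element modulo
$I$ for some $\nu$.
\end{lem}

\begin{proof}
The adjoint action $\ad(E_i)u=E_iu-K_iuK_i^{-1}E_i$ \cite[4.18]{J} preserves
$AK_{-2\rho}$. Removing the factor $K_{-2\rho}$, we get an $A$-module structure on
$A$ with
\[
E_i\cdot c=E_ic-q^{(|c|-2\rho,\alpha_i)}cE_i .
\]
We have $E_i\cdot1\in\K E_i$, and $E_i\cdot E_i=0$ because
$(2\rho,\alpha_i)=(\alpha_i,\alpha_i)$. By \eqref{finite}, the graded subspace
$A\cdot1$ has finite dimension. It contains $1\notin I$. Among its homogeneous
elements outside $I$, choose $c$ with $h(|c|)$ maximal. Then $E_i\cdot c\in I$ for
all $i$, which is \eqref{normal} with $\mu=\rho$ and $\nu=\rho-|c|$.
\end{proof}

\section{Deleting derivations}

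\subsection{Cauchon's algorithm}

We recall what we need from \cite[\S\S2--5]{C}. The powers of $X_l$ form an Ore set
in $A_l$, and there is a graded isomorphism
$A_{l-1}[Y_l^{\pm1};\sigma_l]\to A_l[X_l^{-1}]$ given by
\[
Y_l\mapsto X_l,\qquad
x\mapsto x+\sum_{p\ge1}\lambda_p\,\delta_l^p\sigma_l^{-p}(x)X_l^{-p}
\quad(x\in A_{l-1}).
\]
The values of the scalars $\lambda_p$ will not matter. Let $\psi_l$ be the inverse
map. For homogeneous $x\in A_{l-1}$, induction on the least $p$ with
$\delta_l^p(x)=0$ gives
\begin{equation}\label{psi}
\psi_l(x)\in x+\sum_{p\ge1}\K\,\delta_l^p(x)\,Y_l^{-p}.
\end{equation}

The algorithm passes through the algebras
$A^{(l+1)}=A_l[Y_{l+1};\sigma_{l+1}]\cdots[Y_N;\sigma_N]$, from $A^{(N+1)}=A$ to
the quantum affine space $\overline A=A^{(1)}$. (The step $l=1$ only renames
$X_1$.) Fixing $Y_{l+1},\dots,Y_N$, the map $\psi_l$ extends to an isomorphism
$A^{(l+1)}[X_l^{-1}]\to A^{(l)}[Y_l^{-1}]$. Cauchon defines injections
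$\varphi_l:\Spec A^{(l+1)}\to\Spec A^{(l)}$ as follows.
\begin{itemize}
\item If $X_l\notin P$, then $\varphi_l(P)=A^{(l)}\cap\psi_l(P[X_l^{-1}])$. This
ideal does not contain $Y_l$.
\item If $X_l\in P$, then $\varphi_l(P)$ is the kernel of the map
$A^{(l)}\to A^{(l+1)}/P$ which kills $Y_l$ and sends every other generator to its
own class.
\end{itemize}
Set $\varphi=\varphi_1\circ\dots\circ\varphi_N$.

\begin{dfn}
A \emph{diagram} is a subset $\Delta$ of $\Phi^+$. The roots in $\Delta$ are
\emph{black} and the others are \emph{white}; the variable $Y_l$ has the colour of
$\beta_l$. It is a \emph{Cauchon diagram} if, for some $P\in\Spec A$, the variables
lying in $\varphi(P)$ are exactly the black ones.
\end{dfn}

By \cite[Th\'eor\`emes 5.1.1, 5.5.1]{C}, this holds if and only if the ideal
$Q_\Delta$ of $\overline A$ generated by the black variables is in the image of
$\varphi$.

\subsection{The ideals attached to a diagram}

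Given $\Delta$, we try to build ideals $I_l$ of $A_l$, starting from $I_0=0$.
\begin{itemize}
\item If $\beta_l$ is white, $I_l$ is the kernel of the map
$A_l\to(A_{l-1}/I_{l-1})[Y_l^{\pm1};\sigma_l]$ induced by $\psi_l$.
\item If $\beta_l$ is black and $\delta_l(A_{l-1})\subset I_{l-1}$, then
$I_l=I_{l-1}\oplus A_lX_l$. This is the kernel of the homomorphism
$A_l\to A_{l-1}/I_{l-1}$ which kills $X_l$.
\item If $\beta_l$ is black and $\delta_l(A_{l-1})\not\subset I_{l-1}$, the
construction \emph{stops at $l$}.
\end{itemize}
By induction, each $I_l$ that is defined is graded, and $A_l/I_l$ is a domain.

\begin{prop}\label{recursion}
$\Delta$ is a Cauchon diagram if and only if the construction does not stop.
\end{prop}

\begin{proof}
When $I_l$ is defined, let $Q_l$ be the ideal of $A^{(l+1)}$ generated by $I_l$ and
the black $Y_m$ with $m>l$. The quotient is a skew polynomial ring over $A_l/I_l$,
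so $Q_l$ is prime. We have $Q_0=Q_\Delta$, and $\varphi_l(Q_l)=Q_{l-1}$. Indeed,
in the white case $X_l\notin I_l$ and
$\psi_l(I_l[X_l^{-1}])=I_{l-1}[Y_l^{\pm1}]$, while in the black case $X_l\in I_l$
and $A_l/I_l=A_{l-1}/I_{l-1}$. So if the construction does not stop, then
$Q_\Delta=\varphi(Q_N)$.

Conversely, suppose that $Q_\Delta$ is in the image of $\varphi$, that $I_{l-1}$ is
defined, and that $\beta_l$ is black. Since $\varphi_1,\dots,\varphi_{l-1}$ are
injective, $Q_{l-1}=\varphi_l(P)$ for some prime $P$ of $A^{(l+1)}$. As
$Y_l\in Q_{l-1}$, we have $X_l\in P$. Hence
$\delta_l(A_{l-1})\subset P\cap A_{l-1}=Q_{l-1}\cap A_{l-1}=I_{l-1}$.
\end{proof}

\subsection{The reflection lemma}

\begin{nota}
Set $r_l=s_{\beta_l}$ if $\beta_l$ is white, and $r_l=1$ if $\beta_l$ is black.
\end{nota}

\begin{lem}\label{reflect}
Let $0\le k<l$. Suppose that $I_l$ is defined and that $A_{k,l}$ has a
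$(\mu,\nu)$-element modulo $I_l$.
\begin{enumerate}
\item $A_{k,l-1}$ has a $(\mu,r_l\nu)$-element modulo $I_{l-1}$.
\item If $\beta_l$ is white and $\delta_l(A_{l-1})\subset I_{l-1}$, then
$(r_l\nu,\beta_l)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the given element. It is a polynomial in $X_l$ with coefficients in
$A_{k,l-1}$. If $\beta_l$ is black, its constant term is the required element.

Suppose that $\beta=\beta_l$ is white, and write $Y=Y_l$. By \eqref{psi},
$\psi_l(c)$ has coefficients in $A_{k,l-1}$. They are not all in $I_{l-1}$, since
$c\notin I_l$. Let $c'Y^a$ be the highest term with $c'\notin I_{l-1}$, so that
$|c'|=\mu-\nu-a\beta$. Apply $\psi_l$ to the congruence \eqref{normal}, and reduce
the coefficients modulo $I_{l-1}$.

For $x=X_l$, the coefficient of $Y^{a+1}$ gives
$c'\equiv q^{(\mu+\nu-|c'|,\beta)}c'$. As $q$ is not a root of unity,
$(2\nu+a\beta,\beta)=0$. In other words
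\[
\nu+a\beta=s_\beta\nu,\qquad a=(s_\beta\nu,\beta^\vee),\qquad |c'|=\mu-s_\beta\nu .
\]
For homogeneous $x\in A_{k,l-1}$, the coefficient of $Y^a$ gives, by \eqref{psi},
\[
q^{-a(\beta,|x|)}c'x\equiv q^{(\mu+\nu,|x|)}xc',\qquad\text{that is,}\qquad
c'x\equiv q^{(\mu+s_\beta\nu,|x|)}xc'.
\]
This proves 1. Under the hypothesis of 2, formula \eqref{psi} shows that no negative
power of $Y$ survives in $\psi_l(A_l)$ modulo $I_{l-1}$. So $a\ge0$.
\end{proof}

\begin{cor}\label{weights}
Let $0\le k\le l$. If $A_{k,l}$ has a $(\mu,\nu)$-element modulo $I_l$, then
$\mu=r_{k+1}\cdots r_l\,\nu$.
\end{cor}

\begin{proof}
Repeating the lemma, we obtain a nonzero element of $A_{k,k}=\K$ of weight
$\mu-r_{k+1}\cdots r_l\nu$.
\end{proof}

\section{Cauchon diagrams}

We now prove the main theorem of \cite{M} (Proposition 5.2.3 and Theorem 5.3.1
there). The implications are recalled in Definition \ref{impl}.

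\begin{main}
Suppose that the simple roots have a good numbering, and that the reduced
decomposition of $w_0$ induces a Lusztig order. Then the Cauchon diagrams are
exactly the diagrams which satisfy all the implications coming from admissible
planes.
\end{main}

\subsection{Paths in a diagram}

\begin{dfn}
For $0\le k<l$, set $\gamma_{k,l}=r_{k+1}\cdots r_{l-1}(\beta_l)$. The \emph{path}
of $\beta_l$ is the sequence of roots
$\gamma_{l-1,l},\gamma_{l-2,l},\dots,\gamma_{0,l}$. Thus the path starts at
$\beta_l$ and \emph{crosses} $\beta_{l-1},\dots,\beta_1$ in turn. A white root
reflects it, and a black root leaves it unchanged.
\end{dfn}

\begin{theo}\label{paths}
For any reduced decomposition of $w_0$ and any diagram $\Delta$, the following are
equivalent.
\begin{enumerate}
\item[\rm(a)] $\Delta$ is a Cauchon diagram.
\item[\rm(b)] The path of every black root stays in $\Phi^+$.
\item[\rm(c)] $\gamma_{k,l}\ne-\beta_k$ whenever $1\le k<l$ and $\beta_l$ is black.
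\end{enumerate}
\end{theo}

\begin{proof}
(a)$\Rightarrow$(b). Let $\beta_l$ be black and $0\le k<l$. Change $\Delta$ into
$\Delta'$ by making $\beta_1,\dots,\beta_k$ black and $\beta_l,\dots,\beta_N$
white, and let $I'_m$ be the ideals attached to $\Delta'$. For $m\le k$, the ideal
$I'_m$ is defined and is spanned by all the elements of $A_m$ of nonzero weight, so
it contains $I_m$. Both steps of the construction preserve inclusions, and the
condition for a black step passes to larger ideals. Hence $I'_m$ is defined and
contains $I_m$ for all $m<l$. In particular
\[
\delta_l(A_{l-1})\subset I_{l-1}\subset I'_{l-1}.
\]
The remaining steps are white, so $I'_N$ is defined.

Apply Lemma \ref{exist} to $I'_N$, and then Lemma \ref{reflect} to $\Delta'$ at the
steps $N,N-1,\dots,l$. We get a $(\rho,\nu)$-element of $A_{l-1}$ modulo
$I'_{l-1}$, for some $\nu$ with $(\nu,\beta_l)\ge0$. Corollary \ref{weights},
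applied to $\Delta'$, gives $\rho=r_{k+1}\cdots r_{l-1}\nu$. Therefore
$(\rho,\gamma_{k,l})=(\nu,\beta_l)\ge0$, and the root $\gamma_{k,l}$ is positive.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Suppose that the construction stops at $l$, so that $\beta_l$
is black. Take the largest $k<l$ such that $c=\delta_l(X_k)\notin I_{l-1}$. Then
$\delta_l(A_{k,l-1})\subset I_{l-1}$, and $c\in A_{k,l-1}$ has weight
$\beta_k+\beta_l$. For $k<m<l$, apply $\delta_l$ to the element
$X_mX_k-q^{-(\beta_k,\beta_m)}X_kX_m$ of $A_{k,l-1}$. This gives
\[
q^{-(\beta_l,\beta_m)}X_m\,c\equiv q^{-(\beta_k,\beta_m)}c\,X_m\pmod{I_{l-1}}.
\]
So $c$ is a $(\beta_k,-\beta_l)$-element of $A_{k,l-1}$ modulo $I_{l-1}$. By
Corollary \ref{weights}, $\beta_k=-\gamma_{k,l}$, contrary to (c).
\end{proof}

\subsection{The implications}

\textbf{In Sections 5.2 and 5.3, the order is a Lusztig order.} Only root systems
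are involved from now on.

\begin{dfn}\label{impl}
A diagram \emph{satisfies the implications coming from admissible planes} if the
following hold in each column $C=C_j$. Here $i<j$, and the last two conditions
apply when $C$ has an exceptional root $\theta$, of height $2t+1$.
\begin{enumerate}
\item[(I1)] If $\beta$ and $\beta+\alpha_i$ are ordinary roots of $C$ and $\beta$
is black, then $\beta+\alpha_i$ is black.
\item[(I2)] If a root $\beta\in C$ of height $t$ is black, then $\theta$ is black.
\item[(I3)] If $\theta$ is black and $\theta+\alpha_i=\eta+\eta'$, where
$\eta,\eta'\in C$ have height $t+1$ and may be equal, then $\eta$ or $\eta'$ is
black.
\end{enumerate}
\end{dfn}

\begin{rmq}
This is the list of \cite[Definition 5.2.1]{M}, where it is sorted by the plane $P$
as follows.
\begin{center}
\begin{tabular}{c|l|l}
item & $\Phi^+\cap P$ & implications\\ \hline
1 & $\alpha_i,\ \beta,\ \beta+\alpha_i$ & (I1)\\
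2 & $\alpha_i,\ \beta,\ \beta+\alpha_i,\ \beta+2\alpha_i$ & (I1) twice\\
3 & $\beta,\ \beta^*,\ \theta$, with $h(\beta)=t$ & (I2)\\
4 & $\alpha_i,\ \beta,\ \beta^*=\beta+\alpha_i,\ \theta$ &
    (I1), (I2), and (I3) with $\eta=\eta'$\\
5 & $\alpha_i,\ \theta$ & (I3) with $\eta\ne\eta'$\\
6 & all of $\Phi^+$, in type $G_2$ &
    (I1) three times, (I2), and (I3) with $\eta=\eta'$
\end{tabular}
\end{center}
Every instance of (I1), (I2), (I3) occurs, for the plane spanned by
$\{\beta,\alpha_i\}$, $\{\beta,\theta\}$, $\{\theta,\alpha_i\}$ respectively.

In item 5, the roots $\eta,\eta'$ are understood to lie in the box just before
$\theta$, as in \cite[Proposition 5.1.8]{M} and in the proof of
\cite[Theorem 5.3.1]{M}. This restriction cannot be dropped. In type $E_8$, with the
numbering of \cite[\S6.2.5]{M}, the diagram
$\{\beta_1,\dots,\beta_{92}\}\setminus\{\beta_{86},\beta_{89}\}$ satisfies
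(I1)--(I3) and contains $\theta=\beta_{92}$, but
$\theta+\alpha_6=\beta_{86}+\beta_{95}$ is a sum of two white roots.
\end{rmq}

\begin{prop}\label{direct}
Every Cauchon diagram satisfies the implications.
\end{prop}

\begin{proof}
The roots of a box $B$ are pairwise orthogonal and have a common height $h(B)$. So
the path of a black root does not move in its own box. If it reaches another box
$B$ with value $\gamma$, it leaves $B$ with value
$\gamma-\sum(\gamma,\eta^\vee)\eta$, the sum being over the white $\eta\in B$. By
Theorem \ref{paths} this root is positive, so
\begin{equation}\label{box}
h(B)\sum_{\eta\in B\text{ white}}(\gamma,\eta^\vee)<h(\gamma).
\end{equation}

(I2). Take $\gamma=\beta$ and $B=\{\theta\}$. If $\theta$ were white, \eqref{box}
would read $2t+1<t$.

(I3). Take $\gamma=\theta$, and let $B$ be the box of height $t+1$. The sum in
\eqref{box} is at most $1$. By Lemma \ref{roots}(3), $B$ has at most one white root
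$\eta$, and for this root $2\eta-\theta$ is not a root. So $\theta+\alpha_i$ is not
a sum of two white roots of $B$.

(I1). Suppose that $\beta$ is black and $\eta=\beta+\alpha_i$ is white, and let $B$
be the box of $\eta$. A box lies between $\beta$ and $B$ only if $h(\beta)=t$; it
is then $\{\theta\}$, which is black by (I2). So the path of $\beta$ reaches $B$
with value $\beta$, and the sum in \eqref{box} is at most $0$. If $\eta'\in B$ is
white, then $\beta+\eta'$ is not a root. Otherwise it would equal $\theta$, so
$h(\beta)=t$ and $\theta$ would be black, and $\theta+\alpha_i=\eta+\eta'$ would
contradict (I3). By \eqref{string}, every term of the sum is therefore nonnegative.
The term for $\eta$ is positive, because $\beta-\eta$ is a root. This is a
contradiction.
\end{proof}

\subsection{The converse}

\begin{prop}\label{converse}
Every diagram which satisfies the implications is a Cauchon diagram.
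\end{prop}

\begin{proof}
Let $\beta$ be a black root of a column $C=C_j$. By Theorem \ref{paths}, it is
enough to show that its path stays in $C$. Reflections in the roots of earlier
columns permute $C$, so we need only follow the path while it crosses roots of $C$.

By (I1) and Lemma \ref{roots}(1), the black ordinary roots of $C$ form an upper set
for $\preceq$. Lemma \ref{roots}(2) then gives:
\begin{quote}
$(*)$ if $\beta$ is ordinary, it is orthogonal to every white ordinary root
$\eta<\beta$ of $C$, except possibly $\eta=\beta^*$.
\end{quote}
If $C$ has no exceptional root, the path therefore does not move.

Suppose that $\theta$ is white. We have $\beta\preceq\alpha_j^*$, since
$\alpha_j\preceq\beta^*$. If $\beta$ were low, a chain from $\beta$ to $\alpha_j^*$
would contain a black root of height $t$, contrary to (I2). So $\beta$ is high. Its
path crosses neither $\theta$ nor $\beta^*$, and again it does not move.

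Suppose that $\theta$ is black, and let $Z$ be the set of white high roots. We claim
that
\[
\eta^*\not\preceq\eta'\qquad\text{for all }\eta,\eta'\in Z .
\]
Otherwise a chain from $\eta^*$ to $\eta'$ has a step from a root $\zeta$ of height
$t$ to $\zeta+\alpha_i$. The roots $\zeta^*\preceq\eta$ and
$\zeta+\alpha_i\preceq\eta'$ are then white, of height $t+1$, with sum
$\theta+\alpha_i$. This contradicts (I3).

For $\eta'=\eta$, the claim shows that $\eta-\eta^*$, which has positive height, is
not a root. By Lemma \ref{roots}(3), $s_\eta$ exchanges $\theta$ and $\eta^*$. For
$\eta'\ne\eta$, the claim and Lemma \ref{roots}(2) show that $s_{\eta'}$ fixes
$\eta^*$. So the reflections in the roots of $Z$ permute the subset
\[
S=\{\theta\}\cup\{\eta^*\mid\eta\in Z\}
\]
of $C$. If $\beta=\theta$, the path stays in $S$. If $\beta$ is ordinary, then by
$(*)$ the path does not move unless it comes to $\beta^*$ and this root is white.
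In that case $\beta^*<\beta$, so $\beta^*\in Z$ and $\beta\in S$. Only high roots
remain to be crossed in $C$, so the path stays in $S$.
\end{proof}

Propositions \ref{direct} and \ref{converse} prove the Theorem.

\section{Counting the diagrams}

\subsection{Positive subexpressions}

Let the reduced decomposition be arbitrary again. Give the letter $s_{i_l}$ the
colour of $\beta_l$, and let $w^\Delta$ be the product of the black letters, in
order. Call $\Delta$ \emph{positive} if, for each $k$, the letter $s_{i_k}$
followed by the black letters to its right forms a reduced word. Set
$w_{\le k}=s_{i_1}\cdots s_{i_k}$. By \cite[Lemma 3.5]{MR}, applied to the reversed
word, $\Delta\mapsto w^\Delta$ is a bijection from the positive diagrams contained
in $\{\beta_1,\dots,\beta_k\}$ onto the Bruhat interval $[1,w_{\le k}]$.

\begin{cor}[M\'eriaux--Cauchon \cite{MC}]
The Cauchon diagrams are the positive diagrams. Hence $\Delta\mapsto w^\Delta$ is a
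bijection from the set of Cauchon diagrams onto $W$.
\end{cor}

\begin{proof}
Let $v_{k,l}$ be the word formed by the black letters strictly between the
positions $k$ and $l$. Since $s_{\beta_k}w_{\le k}=w_{\le k-1}$, descending
induction on $k$ gives $\gamma_{k,l}=w_{\le k}v_{k,l}(\alpha_{i_l})$. Also
$-\beta_k=w_{\le k}(\alpha_{i_k})$. So condition (c) of Theorem \ref{paths} fails
exactly when $v_{k,l}(\alpha_{i_l})=\alpha_{i_k}$ for some $k<l$ with $\beta_l$
black.

If this equality holds, the word $s_{i_k}v_{k,l}s_{i_l}$ is not reduced, so
$\Delta$ is not positive. Conversely, if $\Delta$ is not positive, choose a
non-reduced word $s_{i_k}v_{k,l}s_{i_l}$ with $\beta_l$ black and $l-k$ minimal.
Then $s_{i_k}v_{k,l}$ and $v_{k,l}s_{i_l}$ are reduced. So $v_{k,l}(\alpha_{i_l})$
is a positive root which $s_{i_k}$ makes negative, and it equals $\alpha_{i_k}$.
\end{proof}

\subsection{The count in each column}

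Take a Lusztig order, and let $W_j=\langle s_1,\dots,s_j\rangle$. The first $j$
columns correspond to a reduced decomposition of the longest element of $W_j$, so
they contain $|W_j|$ Cauchon diagrams. Each implication involves a single column.
Hence exactly $|W_j|/|W_{j-1}|$ subsets of $C_j$ satisfy (I1)--(I3). For the last
column in types $F_4$, $E_6$, $E_7$, $E_8$, with the numberings of \cite{M}, this
gives $24$, $27$, $56$, $240$, in agreement with the tables of \cite[\S6.2]{M}.

\end{document}
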